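# Demailly's integrability theorem with logarithmic poles, and transverse Kähler–Einstein metrics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$, let $E=\sum E_j$ be a simple normal crossing divisor (possibly empty), and let $L$ be a pseudo-effective line bundle. Fix
$$0\ne\theta\in H^0\big(X,\Omega^p_X(\log E)\otimes L^{-1}\big),\qquad 1\le p\le n-1,\qquad q=n-p .$$
Let $\mathcal S_\theta$ be the sheaf of vector fields $\xi$ with $i_\xi\theta=0$.

We describe a singular metric $e^{-\varphi}$ on $L$ by its local weights $\varphi$, and put
$$\Theta_\varphi=i\partial\bar\partial\varphi,\qquad D_\varphi\theta=\partial\theta+\partial\varphi\wedge\theta .$$
Suppose $\varphi$ is plurisubharmonic (psh) and $D_\varphi\theta=0$ on $X\setminus E$. Then both conclusions of Demailly's theorem hold. Indeed, $i_{[\xi,\xi']}\theta=\pm i_\xi i_{\xi'}\partial\theta=0$ for $\xi,\xi'\in\mathcal S_\theta$, so $\mathcal S_\theta$ is integrable. Applying $\bar\partial$ gives $\Theta_\varphi\wedge\theta=0$, so $L$ is flat along the leaves.

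We write $\langle\,\cdot\,\rangle$ for non-pluripolar products of currents and for positive products of classes [BEGZ]. The numerical dimension is $\operatorname{nd}(L)=\max\{k:\langle c_1(L)^k\rangle\ne0\}$. The absolutely continuous part of a current $\beta$ is $\beta_{ac}$.

### Previously known results

Demailly [De] proved that $D_\varphi\theta=0$ for every psh weight when $E=\emptyset$. Cao and Höring [CH, Question 1.3] asked whether this holds for arbitrary $E$. To my knowledge, the known cases are:

* $p=1$ (Touzet [To2]; another proof is in [CH]);
* $\varphi$ smooth or with analytic singularities [CH, Prop. 3.1 and Remark 3.2];
* $\varphi\le-2\sum\log(-\log|s_j|)+O(1)$, summed over the components $E_j=\{s_j=0\}$ along which $\theta$ has a pole [CH, Prop. 3.3].

Cao and Höring deduced integrability on klt spaces, and on log canonical spaces for $p=1$.

One always has $\operatorname{nd}(L)\le p$. This is due to Boucksom [Bo1] for $E=\emptyset$ and to Li, Meng, Pang, Qing and Zhou [LMPQZ] in general. Equality can hold even when no power of $L$ has a section. For $\operatorname{nd}(L)=p=1$, Touzet [To1] constructed a transverse hyperbolic metric. Pereira, Rousseau and Touzet [PRT] point out the lack of comparable structure results for $p\ge2$. They treat regular foliations for which $c_1(L)$ has a smooth semipositive representative of constant rank $p$.

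### New results

The first theorem answers the Cao–Höring question in every degree when $\operatorname{nd}(L)$ is maximal, with no assumption on the metric. It also gives a much stronger conclusion, which for $p\geq 2$ is new even when $E=\emptyset$.

**Theorem 1.** *Assume $\operatorname{nd}(L)\ge p$. Then:*

1. *$D_\varphi\theta=0$ on $X\setminus E$ for every psh weight $\varphi$.*
2. *$\theta$ is pointwise decomposable, so $\mathcal S_\theta$ is a foliation of codimension exactly $p$.*
3. *There is a psh weight $\psi$ such that $e^\psi\theta\wedge\bar\theta$ has integrable coefficients on $X$ and*
$$\langle\Theta_\psi^p\rangle=(\Theta_\psi)_{ac}^p=i^{p^2}e^\psi\,\theta\wedge\bar\theta .$$
*It is the largest psh weight $\varphi$ satisfying $(\Theta_\varphi)_{ac}^p\ge i^{p^2}e^\varphi\theta\wedge\bar\theta$.*

In a foliation chart where $\theta=dz_1\wedge\dots\wedge dz_p$, part 1 says that $\psi$ depends only on $z_1,\dots,z_p$. Part 3 says that $p!\det(\psi_{j\bar k})_{j,k\le p}=e^\psi$. Thus $\Theta_\psi$ is a canonical, holonomy-invariant, transverse Kähler–Einstein metric of negative curvature, in the weak sense. In particular Demailly's flatness statement has a converse here: almost everywhere, the leaf directions are the only flat directions of $\Theta_\psi$.

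The second theorem allows any numerical dimension. For a $(k,0)$-form $a$ put
$$[a]=i^{k^2}a\wedge\bar a,\qquad |a|^2=[a]\wedge\omega^{n-k}.$$
Choose smooth metrics on the bundles $\mathcal O(E_j)$ with $|s_j|\le1$, and set
$$t_j=-\log|s_j|^2,\qquad t=1+\sum t_j,\qquad Q(\theta)=|\theta|^2+\sum_j|\partial t_j\wedge\theta|^2 .$$
Call a point *tame* if it has a neighbourhood $U$ with $\int_{U\cap\{t\le R\}}e^\varphi Q(\theta)=O(R^2)$. Let $Z(\theta,\varphi)$ be the closed set of points that are not tame. It lies in the locus where at least three components of $E$ meet (see §2).

Call a function $u$ *log-Hölder* if locally $|u(x)-u(y)|\le C\,|\log\operatorname{dist}(x,y)|^{-2n}$. Hölder functions are log-Hölder.

**Theorem 2.** *Let $\varphi$ be a psh weight such that $e^\varphi$ is log-Hölder near $Z(\theta,\varphi)$. Then $D_\varphi\theta=0$ on $X\setminus E$. In particular this holds for every psh weight if no three components of $E$ meet, or if $\operatorname{nd}(L)=0$.*

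Theorem 2 contains Demailly's theorem and the three cases listed above. In the second case $e^\varphi$ is Hölder, and in the others $Z(\theta,\varphi)$ is empty. The metric may be arbitrary outside a neighbourhood of a set of codimension three.

The third theorem concerns Demailly's original setting and sharpens Boucksom's bound. Let $d(\theta)$ be the generic dimension of the space $\{\alpha\in T^*_xX:\alpha\wedge\theta=0\}$. At a general point, $\theta$ is divisible by the exterior product of a basis of this space. So $d(\theta)=p$ if $\theta$ is decomposable, and $d(\theta)\le p-2$ otherwise.

**Theorem 3.** *If $E=\emptyset$, then $\operatorname{nd}(L)\le d(\theta)$. In particular, Demailly's foliation has codimension exactly $p$ as soon as $\operatorname{nd}(L)\ge p-1$.*

Section 6 gives applications to log canonical spaces and to manifolds dominated by $\mathbb C^m$.

**What is not proved.** The Cao–Höring question remains open when $0<\operatorname{nd}(L)<p$ and $e^\varphi$ is not log-Hölder near $Z(\theta,\varphi)$. For $p=2$ this leaves only $\operatorname{nd}(L)=1$. No smoothness of $\psi$ is claimed.

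**Sources of the methods.** The integration by parts is Demailly's, in the cut-off form used in [CH]. Induction on residues goes back to Noguchi [No] and is also used in [CH]. Monge–Ampère equations were applied to Bogomolov-type bounds by Mourougane and Boucksom, and a right-hand side containing $|\theta|^2$ is used in [LMPQZ]. The new steps are the decay estimate (7), the uniform estimate (12) near $E$, and the analysis of the equality case in §5.

## 2. Integration by parts

Fix a smooth weight $\varphi_0$. Every quasi-psh weight $\varphi$ satisfies $\varphi\le\varphi_0+C$. On $X\setminus E$ define
$$T_\varphi=e^\varphi[\theta],\qquad \sigma_\varphi=T_\varphi\wedge\omega^q,\qquad \mu_\varphi=i\partial\bar\partial T_\varphi\wedge\omega^{q-1},\qquad \sigma_0=\sigma_{\varphi_0}.$$

Take an *adapted chart*, in which $L$ is trivial and $E=\{z_1\cdots z_r=0\}$. Let $f_k$ run through the coefficients, in the bases $dz_I$, of $\theta$ and of the forms $z_j^{-1}dz_j\wedge\theta$ with $j\le r$. Then $Q(\theta)$ is locally comparable to $\sum|f_k|^2\omega^n$.

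Each $f_k$ is a holomorphic function divided by at most $\min(p+1,r)$ distinct coordinates. For the coefficients of $\theta$ itself, at most $p$ coordinates occur. Each coordinate contributes a factor $O(R)$ to the integral over $\{t\le R\}$. Hence
$$\sigma_\varphi(\{t\le R\})=O(R^p),\qquad \int_{\{t\le R\}}e^\varphi Q(\theta)=O(R^{p+1}).\tag{1}$$
The same count shows that a point is tame if $r\le2$ or $p=1$. Under the hypothesis of [CH, Prop. 3.3] the polar components contribute bounded factors, so the second integral is $O(R)$.

**Lemma 4.** *Let $\varphi$ be quasi-psh. Then $\mu_\varphi$ is a measure on $X\setminus E$, and*
$$\mu_\varphi\ge e^\varphi|D_\varphi\theta|^2+(\Theta_\varphi)_{ac}\wedge T_\varphi\wedge\omega^{q-1}.\tag{2}$$
*For real $\chi\in C_c^\infty(X\setminus E)$,*
$$\int\chi^2\,d\mu_\varphi=-2\int\chi\, e^\varphi\, i^{(p+1)^2}\,\partial\chi\wedge\theta\wedge\overline{D_\varphi\theta}\wedge\omega^{q-1}.\tag{3}$$

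*Proof.* Since $\varphi\in W^{1,1}_{loc}$ is locally bounded above, the chain rule gives
$$\bar\partial T_\varphi=(-1)^pi^{p^2}e^\varphi\theta\wedge\overline{D_\varphi\theta}.$$
This proves (3) in the sense of distributions. For smooth $\varphi$, one more differentiation gives
$$i\partial\bar\partial T_\varphi=e^\varphi[D_\varphi\theta]+\Theta_\varphi\wedge T_\varphi .$$
Apply this identity to local convolutions $\varphi_k$ of $\varphi$. We have $T_{\varphi_k}\to T_\varphi$ in $L^1_{loc}$, and $\Theta_{\varphi_k}\ge-C\omega$. Almost everywhere, $\varphi_k\to\varphi$, $\partial\varphi_k\to\partial\varphi$ and $\Theta_{\varphi_k}\to(\Theta_\varphi)_{ac}$. Fatou's lemma gives (2) against nonnegative test functions. In particular $\mu_\varphi$ is locally bounded below, so it is a measure. ∎

Let $\chi_R=\chi(t/R)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then
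$$|\partial\chi_R\wedge\theta|^2\le CR^{-2}\,\mathbf 1_{\{R\le t\le2R\}}\,Q(\theta).\tag{4}$$

**Lemma 5.** *If $\varphi$ is quasi-psh and $\varphi\le\varphi_0-\delta t+C$ for some $\delta>0$, then*
$$\int e^\varphi|D_\varphi\theta|^2+\int(\Theta_\varphi)_{ac}\wedge T_\varphi\wedge\omega^{q-1}\le0.\tag{5}$$

*Proof.* By (1), $e^\varphi Q(\theta)$ has finite mass, and so has $\sigma_\varphi$. For $0<\kappa<1$, (2)–(4) and Cauchy–Schwarz give
$$(1-\kappa)\int\chi_R^2e^\varphi|D_\varphi\theta|^2+\int\chi_R^2(\Theta_\varphi)_{ac}\wedge T_\varphi\wedge\omega^{q-1}\le C\kappa^{-1}R^{-2}.$$
The second integrand is at least $-C\sigma_\varphi$. Let $R\to\infty$ using Fatou's lemma, and then let $\kappa\to0$. ∎

**Lemma 6.** *If $\sigma_\psi$ has finite mass for one psh weight $\psi$, then $D_\varphi\theta=0$ for every psh weight $\varphi$.*

*Proof.* Let $g$ be a psh weight. Since $i\partial\bar\partial t\le C\omega$, applying (5) to $g-\delta t$ gives
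$$\int e^{g-\delta t}\,|D_g\theta-\delta\,\partial t\wedge\theta|^2\le C\delta\int e^{-\delta t}\sigma_g .$$
By Fatou's lemma, $D_g\theta=0$ whenever the right side tends to $0$ with $\delta$.

This applies to $g=\psi$. It also applies to $g=(1-s)\psi+s\varphi$ with $s=1/(2p)$, because Hölder's inequality and (1) give
$$\int e^{-\delta t}\sigma_g\le\Big(\int\sigma_\psi\Big)^{1-s}\Big(\int e^{-\delta t/s}\sigma_\varphi\Big)^s=O(\delta^{-1/2}).$$
Since $D_g\theta=(1-s)D_\psi\theta+sD_\varphi\theta$, we get $D_\varphi\theta=0$. ∎

## 3. Proof of Theorem 2

Write $\mu=\mu_\varphi$ and $Z=Z(\theta,\varphi)$. By (2), $\mu\ge e^\varphi|D_\varphi\theta|^2$, so it suffices to show $\mu=0$. We use induction on $p$. For $p=1$ the set $Z$ is empty and only Step 3 is needed, with $U=\emptyset$.

**Step 1: the residues.** Let $\eta$ be the residue of $\theta$ along a component, say $E_1$. It is an $L^{-1}$-valued $(p-1)$-form on $E_1$, with logarithmic poles along $E'=(E-E_1)|_{E_1}$. We claim that
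$$\bar\partial\big(e^{\varphi|_{E_1}}[\eta]\big)=0\quad\text{on }E_1\setminus E'.\tag{6}$$

This is trivial if $\eta=0$ or $\varphi|_{E_1}\equiv-\infty$. Otherwise it follows from the induction hypothesis, once we check that $Z(\eta,\varphi|_{E_1})\subset Z$.

Take an adapted chart centred at a tame point, with $E_1=\{z_1=0\}$. Up to sign, the coefficients of $\eta$ and of $z_j^{-1}dz_j\wedge\eta$ ($2\le j\le r$) are among the functions $(z_1f_k)|_{z_1=0}$. For fixed $(z_2,\dots,z_n)\notin E'$, the function $e^\varphi|z_1f_k|^2$ is subharmonic in $z_1$. Its value at $z_1=0$ is therefore at most its mean over a fixed small annulus.

On that annulus, $t$ differs by $O(1)$ from the analogous function $t'$ of $(E_1,E')$. So the local integral of $e^\varphi Q(\eta)$ over $\{t'\le R\}$ is at most a constant times that of $e^\varphi Q(\theta)$ over $\{t\le R+C\}$. The point is thus tame for $\eta$, and (6) follows.

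**Step 2: decay of $\mu$ near $Z$.** Cover $Z$ by finitely many unit polydiscs of adapted charts, chosen so that $u=e^\varphi$ is log-Hölder on the concentric polydiscs of radius $3$. Let $U$ be the union of these unit polydiscs. We claim that
$$\mu(U\cap\{R\le t\le2R\})=O(R^{-n}).\tag{7}$$

Work in one chart, with the coframe $\zeta_j=dz_j/z_j$ for $j\le r$ and $\zeta_j=dz_j$ for $j>r$. For $k\in\mathbb N^r$ put
$$a_k=a(z_{r+1},\dots,z_n)\prod_{j\le r}a_0(\log|z_j|+k_j).$$
Here $a_0\ge0$ is smooth, is supported in $(-1,1)$, and equals $1$ on $[-\frac12,\frac12]$. The function $a\ge0$ is a cut-off equal to $1$ on the unit polydisc.

The part of the measure in (7) coming from this chart is at most a sum of $O(R^n)$ terms $\int a_k\,d\mu$, each with $\max k_j\ge cR$. So it suffices to show that each such term is $O(R^{-2n})$.

Say $k_1\ge cR$, and let $\pi$ be the coordinate projection onto $\{z_1=0\}$. Setting $z_1=0$ in the coefficients of $\theta$ with respect to the $\zeta_I$ gives a form
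$$\theta^0=\zeta_1\wedge\pi^*\eta+\pi^*\gamma,$$
where $\gamma$ is a local logarithmic $p$-form on $E_1$. Put $u^0=u\circ\pi$ and $\omega^0=\pi^*(\omega|_{E_1})$.

Measure forms in the coframe $\zeta$. Uniformly in $k$, the support of $a_k$ has bounded volume, and $u$, $\theta$, $\omega$ and $i\partial\bar\partial a_k$ are bounded on it. On this support we also have
$$\theta-\theta^0=O(e^{-cR}),\qquad \omega-\omega^0=O(e^{-cR}),\qquad u-u^0=O(R^{-2n}).$$
Therefore
$$\int a_k\,d\mu=\int i\partial\bar\partial a_k\wedge u^0[\theta^0]\wedge(\omega^0)^{q-1}+O(R^{-2n}).$$

Since $\zeta_1$ is closed, $i\partial\bar\partial(u^0[\theta^0])\wedge(\omega^0)^{q-1}$ is a sum of pull-backs from $E_1$, multiplied by $1$, $\zeta_1$, $\bar\zeta_1$ or $\zeta_1\wedge\bar\zeta_1$. It has bidegree $(n,n)$ and $\dim E_1=n-1$, so only the last term can be nonzero. That term is
$$i\zeta_1\wedge\bar\zeta_1\wedge\pi^*\big(i\partial\bar\partial(u[\eta])\wedge\omega^{q-1}\big),$$
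which vanishes by (6). This proves (7).

**Step 3: conclusion.** Put $I(R)=\int\chi_R^2\,d\mu$. Split the right side of (3) into integrals over $X\setminus U$ and over $U$, and apply Cauchy–Schwarz and (4) to each. The compact set $X\setminus U$ consists of tame points, and on $U$ we use (1). This gives
$$I(R)\le C\Big(\int_{\{t\ge R\}}\chi_R^2\,d\mu\Big)^{1/2}+CR^{(p-1)/2}\,\mu(U\cap\{R\le t\le2R\})^{1/2}.$$
The last term tends to $0$ by (7). Hence $I(R)\le CI(R)^{1/2}+o(1)$, so $\mu$ has finite mass. Then the first term also tends to $0$, and $\mu=0$.

Finally suppose $\operatorname{nd}(L)=0$. The positive part of the divisorial Zariski decomposition [Bo2] vanishes, so $c_1(L)$ is the class of its negative part $N$, an effective $\mathbb R$-divisor. Every positive current in this class dominates the current of integration on $N$, and hence equals it. Locally, $e^\varphi$ is therefore a positive smooth function times $\prod|g_i|^{c_i}$, with $g_i$ holomorphic and $c_i>0$. So $e^\varphi$ is Hölder. ∎

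## 4. Facts from pluripotential theory

Let $V(\varepsilon)$ be the volume of the big class $\{\Theta_{\varphi_0}+\varepsilon\omega\}$.

**(P1)** Non-pluripolar products are multilinear, and $\int\langle\beta^n\rangle\le\operatorname{vol}\{\beta\}$ for every closed positive $(1,1)$-current $\beta$ [BEGZ]. Expanding $\langle(\Theta_\varphi+\varepsilon\omega)^n\rangle$ gives, for every psh weight $\varphi$,
$$\binom np\varepsilon^q\int\langle\Theta_\varphi^p\rangle\wedge\omega^q\le V(\varepsilon).\tag{8}$$
Expanding $\langle(\beta+\frac\varepsilon2\omega)^n\rangle$, for $\beta$ with minimal singularities in $\{\Theta_{\varphi_0}+\frac\varepsilon2\omega\}$, gives $V(\varepsilon)\ge c\,\varepsilon^{n-\operatorname{nd}(L)}$ for small $\varepsilon$.

**(P2)** Let $\alpha$ be a smooth closed form in a big class, and let $\nu\ne0$ be a finite positive measure that does not charge pluripolar sets. Then there is an $\alpha$-psh function $w$ with $\langle(\alpha+i\partial\bar\partial w)^n\rangle=e^w\nu$, and this measure has total mass $\operatorname{vol}\{\alpha\}$ [DDL, Theorem 2.3].

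**(P3)** If $\langle\beta^n\rangle\ge f\omega^n$ with $0\le f\in L^1$, then $\beta_{ac}^n\ge f\omega^n$.

To see this, write $\beta=i\partial\bar\partial u$ locally and $f\omega^n=F\,(i\partial\bar\partial|z|^2)^n$. For bounded $u$, the main theorem of [GLZ] gives $\frac1n\sum H_{jk}u_{j\bar k}\ge F^{1/n}$ as distributions, for every positive Hermitian matrix $H$ of determinant $1$. In general, apply this to $\max(u,-k)$ with density $\mathbf 1_{\{u>-k\}}F$, and let $k\to\infty$. Then take absolutely continuous parts, and the infimum over a countable dense set of $H$.

**(P4)** If $u\le w$ are psh, then $(i\partial\bar\partial u)_{ac}\le(i\partial\bar\partial w)_{ac}$ almost everywhere on $\{u=w\}$.

Indeed, let $x$ be a Lebesgue point of both Hessians with $u(x)=w(x)>-\infty$. By Jensen's formula, the mean of $u$ on the sphere of radius $r$ about $x$ is $u(x)+c_nr^2(\Delta u)_{ac}(x)+o(r^2)$, and similarly for $w$. So $(\Delta u)_{ac}(x)\le(\Delta w)_{ac}(x)$. This holds in every complex linear coordinate system, which gives the claim.

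**(P5)** One has $\langle\beta^k\rangle\ge\beta_{ac}^k$.

For a bounded potential $u$, this follows from convolution, Bedford–Taylor convergence and Fatou's lemma. In general, apply the bounded case and (P4) to $\max(u,-j)$ on $\{u>-j\}$, and let $j\to\infty$.

## 5. Proofs of Theorems 1 and 3

Constants below do not depend on the small parameter $\varepsilon>0$. Traces and determinants are taken with respect to $\omega$. Fix a multiple $\omega_1$ of $\omega$ that is Kähler and dominates both $\Theta_{\varphi_0}+\omega$ and $i\partial\bar\partial t$.

### Step 1: a family of Monge–Ampère equations

By (1), $e^{-\varepsilon^2t}\sigma_0$ has finite mass. By (P2) there is a function $v_\varepsilon$ with $\sup v_\varepsilon=0$ such that
$$\beta_\varepsilon=\Theta_{\varphi_0}+\varepsilon\omega+i\partial\bar\partial v_\varepsilon\ge0,\qquad \langle\beta_\varepsilon^n\rangle=V(\varepsilon)\rho_\varepsilon .$$
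Here
$$\rho_\varepsilon=f_\varepsilon\,\omega^n=M_\varepsilon^{-1}e^{v_\varepsilon-\varepsilon^2t}\sigma_0$$
is a probability measure, and $M_\varepsilon$ is its normalising constant. The $v_\varepsilon$ are normalised $\omega_1$-psh functions, so they form a relatively compact set in $L^1$. Jensen's inequality on a ball in $X\setminus E$ then gives $M_\varepsilon\ge c>0$.

Put $b_\varepsilon=(\beta_\varepsilon)_{ac}$. By (P3), $\det b_\varepsilon\ge V(\varepsilon)f_\varepsilon$. Define $\ell_\varepsilon\ge0$ almost everywhere by
$$b_\varepsilon\wedge[\theta]\wedge\omega^{q-1}=\ell_\varepsilon\,[\theta]\wedge\omega^q .$$
Lemma 5, applied to $\varphi_0+v_\varepsilon-\varepsilon^2t$, gives
$$\int\ell_\varepsilon\,d\rho_\varepsilon\le\varepsilon+C\varepsilon^2 .\tag{9}$$

Diagonalise $b_\varepsilon$ in an orthonormal frame, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Then $\ell_\varepsilon$ is the average of the numbers $\frac1q\sum_{j\notin I}\lambda_j$ with weights $|\theta_I|^2$. Hence $\ell_\varepsilon^q\ge\lambda_1\cdots\lambda_q$. With $m_\varepsilon=b_\varepsilon^p\wedge\omega^q$ this gives
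$$V(\varepsilon)\rho_\varepsilon\le b_\varepsilon^n\le\binom np\ell_\varepsilon^q\,m_\varepsilon .$$
Multiply the densities by $f_\varepsilon^q$, take $(q+1)$-th roots, and apply Hölder's inequality and (9). For every Borel set $B$ we obtain
$$\rho_\varepsilon(B)^{q+1}\le C\,\frac{\varepsilon^q}{V(\varepsilon)}\,m_\varepsilon(B).\tag{10}$$

For $A>0$ let $w=\max(v_\varepsilon,-A)$ and $\omega_w=\omega_1+i\partial\bar\partial w$. By (P4) and (P5), $m_\varepsilon\le\omega_w^p\wedge\omega^q$ on $\{v_\varepsilon>-A\}$. Letting $A\to\infty$ gives $m_\varepsilon(X)\le C$. So (10) with $B=X$ gives $V(\varepsilon)\le C\varepsilon^q$, which recovers the known bound $\operatorname{nd}(L)\le p$.

We also need the Chern–Levine–Nirenberg estimate
$$\int_{\{v_\varepsilon>-A\}}t\,dm_\varepsilon\le\int t\,\omega_w^p\wedge\omega^q\le C(1+A).\tag{11}$$
To prove it, let $S=\omega_w^{j}\wedge\omega_1^{p-1-j}\wedge\omega^q$ and $\tau=\min(t,k)$. Since $i\partial\bar\partial\tau\le\omega_1$ and $0\le w+A\le A$,
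$$\int\tau\, i\partial\bar\partial w\wedge S=\int(w+A)\,i\partial\bar\partial\tau\wedge S\le A\int\omega_1^p\wedge\omega^q .$$
Sum over $0\le j<p$ and let $k\to\infty$.

### Step 2: no mass escapes to $E$

Assume $\operatorname{nd}(L)\ge p$, so that $V(\varepsilon)\ge c\varepsilon^q$. For $R\ge2$ put $A=(p+1)\log R$. By (10) and (11),
$$\rho_\varepsilon(\{t>R,\ v_\varepsilon>-A\})\le C\Big(\frac{\log R}R\Big)^{1/(q+1)} .$$
By (1) and the lower bound on $M_\varepsilon$,
$$\rho_\varepsilon(\{t\le2R,\ v_\varepsilon\le-A\})\le Ce^{-A}R^p=C/R .$$
These two bounds control $\rho_\varepsilon(\{R<t\le2R\})$. Summing over $R,2R,4R,\dots$ gives
$$\lim_{R\to\infty}\ \sup_\varepsilon\ \rho_\varepsilon(\{t>R\})=0.\tag{12}$$

Choose $R_0$ for which this supremum is at most $1/2$. Then $M_\varepsilon\le2\sigma_0(\{t\le R_0\})$.

From now on let $\varepsilon\to0$ along a sequence such that $v_\varepsilon\to v$ in $L^1$ and almost everywhere, and
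$$M_\varepsilon\to M\in(0,\infty),\qquad \varepsilon^{-q}V(\varepsilon)\to V_0\in(0,\infty).$$
Then $\psi=\varphi_0+v$ is a psh weight, and $\beta_\varepsilon\to\Theta_\psi$ weakly. Almost everywhere $f_\varepsilon\to f>0$, where
$$\rho=f\omega^n=M^{-1}\sigma_\psi .$$
By dominated convergence on each set $\{t\le R\}$ and by (12), $\rho$ is a probability measure.

In particular $\sigma_\psi$ has finite mass. Lemma 6 now proves **Theorem 1(1)**.

### Step 3: divisibility

Assume that $\operatorname{nd}(L)\ge p$ or that $E=\emptyset$. In the second case $M_\varepsilon\le\sigma_0(X)<\infty$. So in both cases $f_\varepsilon\to f>0$ almost everywhere along a sequence.

Let $d=d(\theta)$. Let $X^\circ\subset X\setminus E$ be the Zariski open set where the space $\{\alpha:\alpha\wedge\theta=0\}$ has dimension $d$. Let $K\subset TX^\circ$ be its annihilator, a subbundle of rank $n-d$.

Fix a ball $B\Subset X^\circ$. For a $(1,0)$-covector $\alpha$ we have $i\alpha\wedge\bar\alpha\wedge[\theta]\wedge\omega^{q-1}=|\alpha\wedge\theta|^2$. On $B$ this dominates a positive constant times the squared norm of $\alpha|_K$. Hence $\ell_\varepsilon\ge c\operatorname{tr}(b_\varepsilon|_K)$ on $B$. Hadamard's inequality, in an orthonormal frame adapted to $K$, gives
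$$V(\varepsilon)f_\varepsilon^{\,n-d+1}\le C\,(\ell_\varepsilon f_\varepsilon)^{n-d}(\operatorname{tr}b_\varepsilon)^d .$$
Take $n$-th roots and integrate over $B$. Hölder's inequality, (9) and the bound $\int\operatorname{tr}b_\varepsilon\,\omega^n\le C$ yield
$$V(\varepsilon)^{1/n}\int_Bf_\varepsilon^{(n-d+1)/n}\omega^n\le C\varepsilon^{(n-d)/n}.$$
By Fatou's lemma the integral stays bounded below. So $V(\varepsilon)=O(\varepsilon^{n-d})$ along the sequence, and (P1) gives $\operatorname{nd}(L)\le d$. This proves **Theorem 3** and **Theorem 1(2)**.

### Step 4: the limit equation

Return to the setting of Step 2. Now $K=\mathcal S_\theta$ on $X^\circ$, it has rank $q$, and $\ell_\varepsilon=\frac1q\operatorname{tr}(b_\varepsilon|_K)$. A prime will denote restriction to the orthogonal complement $K^\perp$. Fischer's inequality for block determinants gives
$$V(\varepsilon)f_\varepsilon\le\det b_\varepsilon\le\ell_\varepsilon^q\det b'_\varepsilon .$$

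Let $H$ be a continuous field of semipositive endomorphisms of $K^\perp$, with compact support in $X^\circ$. Apply the arithmetic–geometric mean inequality to $q$ copies of $f_\varepsilon\ell_\varepsilon/\varepsilon$ and the $p$ eigenvalues of $Hb'_\varepsilon$:
$$q\,\frac{f_\varepsilon\ell_\varepsilon}{\varepsilon}+\operatorname{tr}(Hb'_\varepsilon)\ge n\Big(\frac{V(\varepsilon)}{\varepsilon^q}f_\varepsilon^{q+1}\det H\Big)^{1/n}.$$
Integrate and let $\varepsilon\to0$. On the left use (9), the inequality $b_\varepsilon\le\beta_\varepsilon$ and weak convergence. On the right use Fatou's lemma. We get
$$q+\int\operatorname{tr}(H\Theta_\psi')\,\omega^n\ge n\int\big(V_0f^{q+1}\det H\big)^{1/n}\omega^n.\tag{13}$$
By Lusin's theorem for the measure $\omega^n+\Theta_\psi\wedge\omega^{n-1}$ and dominated convergence, (13) also holds for bounded Borel fields $H\ge0$ with compact support in $X^\circ$.

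Put $b=(\Theta_\psi)_{ac}$. Let $S\Subset X^\circ$ be a Borel set that is null for the singular part of $\Theta_\psi$, and take
$$H=\mathbf 1_S\,f\,(b'+\delta\,\mathrm{Id})^{-1},\qquad\delta>0.$$
The left side of (13) is then at most $q+p=n$. Let $S$ increase to a set of full Lebesgue measure, and let $\delta\to0$. With $h=\det b'/(V_0f)$ we obtain
$$\int h^{-1/n}\,d\rho\le1.\tag{14}$$

By Theorem 1(1), $b\wedge\theta=0$. Since $b$ is real and $\theta$ is decomposable, $K$ lies in the kernel of $b$. So $b^p$ is pointwise a multiple of $[\theta]$, and $\binom np b^p\wedge\omega^q=\det b'\,\omega^n$. By (P5) and (8),
$$\int h\,d\rho=\frac{\binom np}{V_0}\int b^p\wedge\omega^q\le\frac{\binom np}{V_0}\int\langle\Theta_\psi^p\rangle\wedge\omega^q\le1.\tag{15}$$

Now $h+nh^{-1/n}\ge n+1$, with equality only for $h=1$. So (14) and (15) force $h=1$ almost everywhere, and both inequalities in (15) are equalities.

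The identity $h=1$ says that $b^p$ is a positive constant multiple of $T_\psi$. After adding a constant to $\psi$, we have $b^p=T_\psi$. Equality in (15) says that the positive current $\langle\Theta_\psi^p\rangle-b^p$ has mass zero. Thus
$$\langle\Theta_\psi^p\rangle=b^p=T_\psi,\qquad \int\sigma_\psi=V_0\Big/\binom np .$$

It remains to prove maximality. Let $\varphi$ be a psh weight with $(\Theta_\varphi)^p_{ac}\ge T_\varphi$, and put $g=\max(\varphi,\psi)$. By (P4), $(\Theta_g)_{ac}^p\ge T_g$. Then (P5) and (8) give
$$\int\sigma_g\le V_0\Big/\binom np=\int\sigma_\psi .$$
Since $g\ge\psi$, we get $g=\psi$, that is, $\varphi\le\psi$. This proves **Theorem 1(3)**. ∎

## 6. Two applications

**Corollary 7.** *Let $Y$ be a normal compact Kähler space with log canonical singularities. Let $\mathcal A\subset\Omega_Y^{[p]}$ be a reflexive subsheaf of rank one such that $A=\mathcal A^{[m]}$ is a pseudo-effective line bundle for some $m\ge1$. Let $\pi:X\to Y$ be a projective log resolution with exceptional divisor $E$. The kernel distribution of $\mathcal A$ is integrable in each of the following cases:*

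1. *$\operatorname{nd}(\pi^*A)\ge p$ or $\operatorname{nd}(\pi^*A)=0$;*
2. *$A$ has a psh weight $\varphi_A$ with $e^{\varphi_A}$ Hölder near the non-klt locus;*
3. *no three components of $E$ meet over the non-klt locus.*

*Proof.* We may assume $1\le p<\dim Y$. By [CH, Lemma 4.1], the saturation $L\subset\Omega_X^p(\log E)$ of the pull-back of $\mathcal A$ satisfies
$$L^m\simeq\pi^*A\otimes\mathcal O\Big(\sum a_jE_j\Big),\qquad a_j\ge0 .$$
So $\operatorname{nd}(L)\ge\operatorname{nd}(\pi^*A)$, and Theorem 1 applies if the latter is at least $p$.

Any psh weight $\varphi'$ on $\pi^*A$ induces the psh weight $\varphi=\frac1m(\varphi'+\sum a_j\log|z_j|^2)$ on $L$, where $z_j$ is a local equation of $E_j$. The proof of [CH, Lemma 4.4] is local on $Y$. It shows that $a_j>0$ for each polar component $E_j$ whose image meets the klt locus. Hence every point over the klt locus is tame.

Theorem 2 now covers the remaining cases. When $\operatorname{nd}(\pi^*A)=0$, the function $e^{\varphi'}$ is Hölder by the last paragraph of §3. ∎

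Campana proved that compact Kähler manifolds dominated by $\mathbb C^m$ are special [Ca]. He conjectured that special manifolds carry no $L\subset\Omega_X^p$ with $\operatorname{nd}(L)=p\geq 1$, and [PRT] proves this for $p=1$. The next result confirms the conjecture for dominated manifolds in the degrees $1\le p<n$, and allows a boundary.

**Corollary 8.** *If $\operatorname{nd}(L)\ge p$, then no holomorphic map $F:\mathbb C^m\to X\setminus E$ has rank $n$ at any point.*

*Proof.* Suppose $F$ has rank $n$ somewhere. Then it is a submersion on an open set of full measure. Trivialise $F^*L$. After reordering the coordinates, the coefficient $g$ of $dw_1\wedge\dots\wedge dw_p$ in $F^*\theta$ is not identically zero.

With $\psi$ as in Theorem 1, the function $u=\psi\circ F+\log|g|^2$ is psh on $\mathbb C^m$ and is not identically $-\infty$. By Theorem 1(3), the leading $p\times p$ minor of $(i\partial\bar\partial u)_{ac}$ equals $e^u/p!$ almost everywhere. Hence $\Delta u\ge ce^{u/p}$ for some $c>0$. By Jensen's inequality, a smooth convolution $\tilde u$ of $u$ satisfies the same inequality.

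We finish with the classical Ahlfors barrier. On the ball $|w|<R$ put
$$G=2p\log\frac{CR}{R^2-|w|^2}.$$
For $C$ large, independently of $R$, we have $\Delta G\le ce^{G/p}$. The function $\tilde u-G$ attains its maximum inside the ball. At that point $\Delta\tilde u\le\Delta G$, so $\tilde u\le G$ there, and hence on the whole ball. Thus $\tilde u(0)\le2p\log(C/R)$ for every $R$, which is impossible. ∎
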